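\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\title{Approximate projectibility of exponential random graph models,\\ and the confounding of triadic closure with homophily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exponential random graph models (ERGMs) with clustering terms are not consistent under sampling, whereas latent-variable models of networks always are. We ask whether data can reveal the difference. For dense ERGMs in the replica-symmetric phase, away from phase transitions, the answer depends only on the sign of one explicit coefficient. If it is nonnegative, there is an exchangeable projective model, with ties independent given latent traits, whose Kullback--Leibler divergence from the ERGM on all $N$ nodes stays bounded as $N\to\infty$. This covers almost every ERGM with attractive interactions, at high or low temperature. No test based on one network can then consistently tell triadic closure from unobserved homophily. If the coefficient is negative, a simple test separates the ERGM from every exchangeable projective model, using any sub-network with $n\gg N^{2/3}$ nodes. In the nonnegative case we also find how ERGM parameters change under sampling, and show that a sub-network determines the two-star and triangle effects of the whole network exactly when $n\gg N^{2/3}$. The main tool is a bound on the entropy of a latent-variable model which is sharp up to an additive constant.

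\medskip\noindent
\emph{Key words and phrases.} Exponential random graph model, projective family, exchangeability, homophily, transitivity, contiguity, network sampling.
\end{abstract}

\section{Introduction}\label{sec:intro}

There are two standard explanations for the abundance of triangles in social networks. According to the first, ties cause ties: two people with a common friend are thereby more likely to become friends. According to the second, people connect to those who resemble them, and resemblance is transitive. The first explanation, triadic closure, is usually formalized as an exponential random graph model (ERGM) \cite{FS,GKM}. The second, homophily, is formalized as a model in which ties are independent given traits of the nodes, which may be unobserved.

Shalizi and Rinaldo \cite{SR} exposed a structural difference between the two. A latent-trait model is \emph{projective}: its law on a set of nodes is the marginal of its law on any larger set. An ERGM which counts triangles or larger motifs is not. They concluded that the parameters of such an ERGM cannot be carried from a sub-network to the whole, and described the conflict between clustering and projectibility as an impasse.

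Their theorem is about exact identities between distributions, and leaves the statistical questions open. If a network really was drawn from an ERGM, could we establish from the data that no projective model produced it? Since the exchangeable projective models are precisely the latent-trait models, this is the same as asking whether triadic closure can be told apart from unobserved homophily. And if we see only part of the network, what relates the parameters of the part to those of the whole?

We answer these questions for dense ERGMs whose free energy has a single, nondegenerate, constant maximizer. Such a model has an effective two-star coefficient $b$, which is an explicit linear combination of its parameters at a given density. The degrees are more dispersed than binomial when $b>0$ and less dispersed when $b<0$. We show that when $b\ge0$ there is an explicit projective model whose Kullback--Leibler divergence from the ERGM is \emph{bounded}, uniformly in the number of nodes $N$. For comparison, the divergence of the ERGM from the Erd\H{o}s--R\'enyi graph of the same limiting density is typically of order $N$. When $b<0$, one test distinguishes the ERGM from all exchangeable projective models at once. Thus the nonprojectibility which can be consistently detected comes from pressure to equalize degrees, and not from clustering. The projective approximation also yields the rule by which parameters change under sampling, and the sample size, $N^{2/3}$, at which dependence between ties becomes visible.

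\medskip
\textit{Outline}. Section~\ref{sec:setup} fixes the class of ERGMs and what we mean by confounding. Section~\ref{sec:main} constructs the projective model and states the dichotomy, with the two estimates on which it rests. Section~\ref{sec:sub} treats inference from sub-networks, and Section~\ref{sec:app} specializes to attractive models and Markov graphs. Section~\ref{sec:concl} records what remains open. All proofs are in the Appendix.

\medskip
\textit{Related work}. Responses to \cite{SR} have mostly tried to do without projectibility, through size-dependent parameters or additional structure; see \cite{KHM,SKBS}. Exact relations between exchangeability and Markov properties of networks are studied in \cite{LRS}.

Approximations of dense ERGMs by models with independent dyads have been obtained in weaker senses than ours. Chatterjee and Diaconis \cite{CD} showed that attractive ERGMs are close to Erd\H{o}s--R\'enyi graphs in cut distance, and Eldan and Gross \cite{EG} that ERGMs are close to mixtures of block models in normalized Hamming distance. Neither kind of closeness limits the power of tests. Indeed, attractive ERGMs can be consistently distinguished from Erd\H{o}s--R\'enyi graphs \cite{BN,MX,Win}, and Winstein \cite{Win} showed that about $N^{3/2}$ dyads must be changed to pass from one to the other. That two-stars and triangles govern the fine structure of an attractive ERGM was found by Fang, Liu, Su and Wang \cite{FLSW} and by Winstein \cite{Win}; see also \cite{DF,LLL}. Those papers contain versions of the moment formulas in our Proposition~\ref{prop:ergm}, which serves here as a tool. We prove it because we need it for both signs of the parameters and with uniform error bounds. We know of no earlier result which places a clustered ERGM within bounded divergence of a projective model.

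The closest precedent for the dichotomy concerns sequences. The Curie--Weiss model extends to an infinite exchangeable sequence when it is ferromagnetic and not when it is antiferromagnetic; see Liggett, Steif and T\'oth \cite{LST}. The linearization of a square which underlies that fact is also available for the two-star ERGM \cite{MX}, but not for triangles.

Our projective model is a variant of the random intersection graph \cite{KSS}, and takes its interpretation from Feld's foci \cite{Feld}. Graphs with weak triangle effects appear in the study of high-dimensional geometric graphs \cite{BDER}, from which we take centered triangle counts, and in Bresler and Jiang's random graph with added triangles \cite{BJ}. We bound the entropy by a form of Yau's relative entropy method \cite{Yau}. The proof of Lemma~\ref{lem:field} adapts the spectral covering of Cook and Dembo \cite{CoDe} and the cavity argument of Bresler, Nagaraj and Nichani \cite{BNN}. Our conclusion about homophily parallels that of Shalizi and Thomas \cite{ST} for contagion, though the mathematics is unrelated.

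\section{Projective models and exponential random graphs}\label{sec:setup}

A graph on $[n]=\{1,\dots,n\}$ is an array $x=(x_e)$ of zeros and ones indexed by the dyads, that is, the unordered pairs of nodes.

\begin{definition}
A sequence $\QQ=(\QQ_n)_{n\ge1}$ of laws for graphs on $[n]$ is \emph{projective} if $\QQ_n$ is the law, under $\QQ_{n+1}$, of the sub-graph induced on $[n]$. We write $\mathcal P$ for the class of projective sequences whose terms are invariant under relabeling of the nodes.
\end{definition}

By the Aldous--Hoover theorem \cite{DJ}, $\mathcal P$ consists of the models in which the dyads are independent given a global latent variable and IID latent variables attached to the nodes.

\begin{definition}
Two sequences of laws $P_N$, $P'_N$ are \emph{confounded} if
\[
\liminf_{N\to\infty}\ \inf_A\,\{P_N(A)+P'_N(A^c)\}>0,
\]
so that no test between them has both error probabilities tending to zero.
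\end{definition}

Write $\KL{Q}{P}$ for the Kullback--Leibler divergence. For any event $A$,
\begin{equation}\label{eq:kl}
Q(A)\log\frac1{P(A)}\le \KL{Q}{P}+\log2 .
\end{equation}
So if $\KL{Q_N}{P_N}$ is bounded, then $Q_N$ is contiguous to $P_N$, and the two are confounded. If $\KL{Q_N}{P'_N}$ is bounded as well, then $P_N$ and $P'_N$ are confounded, because one of $A$ and $A^c$ has $Q_N$-probability at least $1/2$.

For a simple graph $F$ and an array $y$ on $[N]$, let $t_F(y)$ be the average of $\prod_{ac\in F}y_{\phi(a)\phi(c)}$ over injections $\phi$ from the vertices of $F$ into $[N]$. For a symmetric kernel $W$ on $[0,1]^2$, let $t(F,W)$ be the corresponding integral. Fix graphs $H_1,\dots,H_k$, with $H_1$ the single edge $K_2$, and parameters $\beta\in\mathbb R^k$. The ERGM on $N$ nodes is
\begin{equation}\label{eq:ergm}
\PP_N(x)\propto\exp\Bigl\{N^2\sum_{i}\beta_i\,t_{H_i}(x)\Bigr\}.
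\end{equation}
We write $\PP_{N|n}$ for the law of the sub-graph induced on $[n]$. The large-scale behavior of \eqref{eq:ergm} is governed \cite{CD} by the maximizers, over kernels $W$ with values in $[0,1]$, of
\[
\mathcal F(W)=\sum_i\beta_i\,t(H_i,W)-\frac12\int\{W\log W+(1-W)\log(1-W)\}.
\]

\begin{definition}
The ERGM is \emph{regular}, with density $p\in(0,1)$, if for some $\eta_0>0$ and all $W$,
\[
\mathcal F(W)\le\mathcal F(p)-\eta_0\int(W-p)^2 .
\]
\end{definition}

This is not a high-temperature condition. Section~\ref{sec:app} shows that it holds for almost every attractive model.

Put $\sigma=\sqrt{p(1-p)}$ and $\chi_e=(x_e-p)/\sigma$, and let $\BB_n$ be the law under which the dyads are IID Bernoulli$(p)$. Substituting $x_e=p+\sigma\chi_e$ in \eqref{eq:ergm} gives
\begin{equation}\label{eq:centered}
\PP_N(x)=\frac{1}{Z_N}\,\BB_N(x)\,e^{N^2\Phi_N},\qquad \Phi_N=\sum_F h_{F,N}\,t_F(\chi),\qquad h_{F,N}=h_F+O(1/N).
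\end{equation}
Here $F$ runs over a finite list of nonempty graphs without isolated vertices.\footnote{We use only the form \eqref{eq:centered}. Defining the statistics by homomorphisms instead of injections changes the coefficients by $O(1/N)$, so that convention is covered too.} Denote the two-star by $S_2$ and the triangle by $K_3$. The \emph{effective coefficients} of the model are $b=2h_{S_2}$ and $\tau=6h_{K_3}$. If $H_i$ has $e_i$ edges and contains $s_i$ two-stars and $r_i$ triangles, then
\begin{equation}\label{eq:coef}
b=2\sigma^2\sum_i\beta_is_i\,p^{e_i-2},\qquad \tau=6\sigma^3\sum_i\beta_ir_i\,p^{e_i-3}.
\end{equation}
Regularity implies $b<1$, and we set $\kappa=b/(1-b)$. We will see that a node's degree has variance $N\sigma^2(1+\kappa)+O(1)$.

\section{Projective approximation of exponential random graphs}\label{sec:main}

We first describe the projective models which do the approximating.

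\begin{definition}
Let $p,q\in(0,1)$, and let $\alpha,\gamma\in\mathbb R$ satisfy $\sigma(2|\gamma|+|\alpha|)\le\frac12\min(p,1-p)$. The \emph{focus model} is generated as follows. There is an ordered list of foci, whose length is Poisson with mean $q^{-2}$. Each node joins each focus independently with probability $q$, and for each focus it joins it receives two independent uniform signs $s$ and $z$. Given all this, the dyads are independent. If $i$ and $j$ share no focus they are tied with probability $p$. Otherwise they are tied with probability
\[
p+\sigma\{\gamma(s_i+s_j)+\alpha z_iz_j\},
\]
where the signs are those of the last focus they share.
\end{definition}

One may think of a focus as a setting in which people meet. The sign $s$ says whether a person is sociable there, and $z$ is a trait on which the members sort, by homophily when $\alpha>0$. No tie has any influence on another. The definition does not refer to the number of nodes, so each focus model belongs to $\mathcal P$.

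Our main result is the following dichotomy.

\begin{theorem}\label{thm:main}
Let $\PP_N$ be a regular ERGM with effective two-star coefficient $b$.
\begin{enumerate}
\item[(a)] If $b\ge0$, there are a constant $C$ and, for each large $N$, a focus model $\QQ^{(N)}$ such that
\[
\KL{\QQ^{(N)}_n}{\PP_{N|n}}\le C\qquad\text{for every }n\le N,
\]
including $n=N$. In particular, the ERGM is confounded with a projective model.
\item[(b)] If $b<0$, $n\le N$ and $n/N^{2/3}\to\infty$, there are events $A_N$, depending only on the sub-graph induced on $[n]$, such that
\[
\PP_{N|n}(A_N)\to1\qquad\text{and}\qquad\sup_{\QQ\in\mathcal P}\QQ_n(A_N)\to0 .
\]
\end{enumerate}
\end{theorem}

The triangle coefficient $\tau$ may have either sign in either part.

\subsection{Matching moments and entropy}\label{sec:match}

For a set $F$ of dyads, let $\chi_F=\prod_{e\in F}\chi_e$, and let $v(F)$ be the number of nodes which $F$ touches. Under an exchangeable law, $m(F)=\E\chi_F$ depends only on the shape of $F$. Part (a) of the theorem follows from two propositions, one about each kind of model.

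\begin{proposition}\label{prop:ergm}
In a regular ERGM, $m(K_2)=O(1/N)$, and
\begin{equation}\label{eq:moments}
m(S_2)=\frac\kappa N+O(N^{-2}),\quad m(K_3)=\frac\tau N+O(N^{-2}),\quad m(F)=O(N^{-2})
\end{equation}
for each fixed $F$ with $v(F)\ge4$. Moreover,
\begin{equation}\label{eq:Z}
\log Z_N=Nf(b,\tau)+O(1),\qquad f(b,\tau)=-\frac{b+\log(1-b)}2+\frac{\tau^2}{12}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:focus}
Fix $p$, $\alpha$, $\gamma$ and $c<\infty$. Consider the focus model on $n$ nodes with $q\le c/n$, and put
\begin{equation}\label{eq:focuspar}
\kappa_*=nq\,\gamma^2\,\frac{1-e^{-2}}2,\qquad \tau_*=nq\,\alpha^3\,\frac{1-e^{-3}}3 .
\end{equation}
Then $m(K_2)=0$, and \eqref{eq:moments} holds with $(n,\kappa_*,\tau_*)$ in place of $(N,\kappa,\tau)$. Moreover,
\begin{equation}\label{eq:entropy}
\KL{\QQ_n}{\BB_n}\le n\Bigl\{\frac{\kappa_*-\log(1+\kappa_*)}2+\frac{\tau_*^2}{12}\Bigr\}+O(1).
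\end{equation}
The error terms are uniform in $n$ and $q$.
\end{proposition}

An ERGM maximizes entropy among the laws with its moments. Proposition~\ref{prop:ergm} shows that $\KL{\PP_N}{\BB_N}$ equals the right-hand side of \eqref{eq:entropy} when $(n,\kappa_*,\tau_*)=(N,\kappa,\tau)$. So Proposition~\ref{prop:focus} says that the focus model attains the maximum entropy to within a constant, although the entropy itself is of order $N^2$.

This is the difficult step. The likelihood of the focus model is a sum over about $N^2$ latent foci, and we never evaluate it. Instead we add the foci one at a time, and compare the evolving law with an evolving ERGM. Each focus creates an error of order $N^{-2}$, because the terms of order $N^{-1}$ cancel.

\subsection{Remarks}

\textit{Relation to exact nonprojectibility}. Theorem~\ref{thm:main} does not conflict with \cite{SR}. The family $\QQ^{(N)}$ depends on $N$, and its members are not exactly ERGMs. The theorem supplies a single coherent process which cannot be consistently told from the ERGM at size $N$, or from its sub-networks at smaller sizes, and which continues to all larger sizes.

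\medskip
\textit{Why the sign matters}. In an infinite exchangeable graph, the dyads at a node form an infinite exchangeable sequence, so they cannot be negatively correlated. Hence $m(S_2)\ge0$ throughout $\mathcal P$. Part (b) shows that a violation of this inequality can be detected uniformly over $\mathcal P$. The content of part (a) is that, for regular ERGMs, there is no other obstruction which can be consistently detected.

\medskip
\textit{Homophily}. When $\tau>0$ we have $\alpha>0$, so the approximating model is one of homophily together with varying sociability. By \eqref{eq:kl}, any test of the ERGM whose size tends to zero has power tending to zero against it. A significant transitivity coefficient therefore cannot, from one network, exclude homophily on unrecorded traits. The construction uses about $N^2$ foci, and we make no claim about latent spaces of fixed dimension.

\section{Inference from a sub-network}\label{sec:sub}

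Suppose that the ERGM holds for a population of $N$ nodes, and that we observe the sub-graph induced on $n$ of them. Because the focus model is projective, it can be used to compare ERGMs of different sizes. Let $\hat p$ be the observed density, let $\hat\chi$ be the observed array standardized with $\hat p$ in place of $p$, and define
\[
\hat\kappa=N\,t_{S_2}(\hat\chi),\qquad\hat\tau=N\,t_{K_3}(\hat\chi).
\]

\begin{theorem}\label{thm:sub}
Let $\PP_N$ be a regular ERGM with density $p$ and effective coefficients $b$ and $\tau$.
\begin{enumerate}
\item[(a)] Suppose $b\ge0$. Fix $\rho>0$ and let $N'=\lfloor\rho N\rfloor$. Let $\PP'_{N'}$ be any regular ERGM with density $p$ and effective coefficients
\begin{equation}\label{eq:flow}
b'=\frac{\rho b}{1-(1-\rho)b},\qquad\tau'=\rho\tau .
\end{equation}
Then $\PP_{N|n}$ and $\PP'_{N'|n}$ are confounded, for any $n\le\min(N,N')$.
\item[(b)] If $b\ge0$ and $n=O(N^{2/3})$, then $\PP_{N|n}$ is confounded with $\BB_n$.
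\item[(c)] For either sign of $b$, if $n/N^{2/3}\to\infty$, then $\hat\kappa-\kappa$ and $\hat\tau-\tau$ are $O_P(N/n^{3/2})$, and so tend to zero in probability.
\end{enumerate}
\end{theorem}

Taking $\rho<1$ and $n=N'$ in part (a), a sample of a fraction $\rho$ of the nodes cannot be consistently told from a complete network drawn from an ERGM with the coefficients \eqref{eq:flow}. The rule is equivalent to $\kappa'=\rho\kappa$ and $\tau'=\rho\tau$. In other words, the quantities which can be transported between sizes are $p$, $\kappa/N$ and $\tau/N$. It follows that if the population size is unknown, even up to a constant factor, then the strength of dependence in the population cannot be consistently estimated. If it is known, parts (b) and (c) show that for $b\ge0$ consistent estimation is possible exactly when $n/N^{2/3}\to\infty$.

\section{Application: Attractive models and Markov graphs}\label{sec:app}

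Call an ERGM \emph{attractive} if $\beta_i\ge0$ for all $i\ge2$; the edge parameter is unrestricted.

\begin{proposition}\label{prop:regular}
\begin{enumerate}
\item[(i)] For fixed $\beta_2,\dots,\beta_k\ge0$, the ERGM is regular for all but countably many $\beta_1$.
\item[(ii)] Fix $p$. If $\beta_2,\dots,\beta_k$ are small enough in absolute value, there is a $\beta_1$ for which the ERGM is regular with density $p$.
\end{enumerate}
\end{proposition}

By \eqref{eq:coef}, attractive models have $b\ge0$, which gives the following.

\begin{corollary}
For any choice of motifs, and for Lebesgue-almost every attractive parameter, the ERGM on $N$ nodes is within bounded divergence of an exchangeable projective model, in the sense of Theorem~\ref{thm:main}(a).
\end{corollary}

This includes low-temperature parameters, at which Glauber dynamics mixes exponentially slowly \cite{BBS}.

For a concrete case, take the Markov graph of Frank and Strauss \cite{FS} with edges, two-stars and triangles, and parameters $\beta_1,\beta_2,\beta_3$. Here
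\[
b=2\sigma^2(\beta_2+3p\beta_3),\qquad \tau=6\sigma^3\beta_3 .
\]
A regular model of this form is confounded with a projective one if and only if $\beta_2+3p\beta_3\ge0$. In particular, the edge--triangle model is confounded with a projective model when it rewards triangles, and distinguishable from all of them when it penalizes triangles.

Applied work usually reports the coefficient of the raw triangle count, which to leading order is $6\beta_3/N=\tau/(\sigma^3N)$. When $b\ge0$, rule \eqref{eq:flow} says that this number is the same for the sample as for the population. The raw two-star coefficient increases under sampling when $b>0$, and the edge coefficient must be reset to keep the density at $p$. So, as long as the model fitted to the sample is regular and contains a two-star term, its triangle coefficient has a meaning for the whole network.

\section{Conclusion}\label{sec:concl}

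For a regular dense ERGM which does not push degrees toward equality, the conflict between clustering and projectibility costs only a bounded amount of information. This gives such models a rule for passing between network sizes. It also removes the possibility of establishing, from a single network, that ties depend on one another.

Several questions are left open. We bound the divergence in one direction, and do not claim that it tends to zero; for that, one would presumably have to match the motifs on four nodes as well. Regularity excludes critical points, phase coexistence and the phases with broken symmetry. Finally, our analysis is confined to dense graphs, and does not decide whether an analogous dichotomy holds for sparse ones.

\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}

Throughout, $C$ and $c_0$ are positive constants which may change from line to line, and $N$ and $n$ are large. We have $\chi_e^2=1+\vartheta\chi_e$ with $\vartheta=(1-2p)/\sigma$. Hence every product of $\chi$'s is a linear combination of monomials $\chi_F$. Call a dyad \emph{simple} in a product if it occurs exactly once. A simple dyad belongs to every $F$ in the resulting combination.

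\subsection{Proof of Proposition~\ref{prop:ergm}}

Let $I(u)$ be the divergence of Bernoulli$(p+\sigma u)$ from Bernoulli$(p)$, for $u$ in $\mathbb I=[-p/\sigma,(1-p)/\sigma]$. Then $2\sigma^2u^2\le I(u)\le u^2$, and $I(u)\sim u^2/2$ as $u\to0$. For an $\mathbb I$-valued kernel $u$, put $\Phi(u)=\sum_Fh_F\,t(F,u)$. Since $\mathcal F(p+\sigma u)-\mathcal F(p)=\Phi(u)-\frac12\int I(u)$, regularity is equivalent to the existence of $\eta\in(0,1)$ with
\begin{equation}\label{eq:gap}
\Phi(u)\le\frac{1-\eta}2\int I(u)\qquad\text{for all }u.
\end{equation}
The constants below depend only on $p$, $\eta$, the list of graphs in \eqref{eq:centered}, bounds on $|h_F|$ and $N|h_{F,N}-h_F|$, and any graph $F$ under discussion.

Applying \eqref{eq:gap} to small constant kernels gives
\[
h_{K_2}=0,\qquad\lambda_0:=2b+4h_{2K_2}\le1-\eta,
\]
where $2K_2$ is a pair of disjoint edges. Next apply it to the kernel which equals $d$ when exactly one argument lies in $[0,\varepsilon]$ and is zero otherwise. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives
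\begin{equation}\label{eq:row}
g(d):=\sum_{k\ge2}h_{S_k}d^k\le(1-\eta)I(d),
\end{equation}
where $S_k$ is the $k$-star. In particular $b\le1-\eta$.

Let $\delta_{ij}$ be the coefficient of $\chi_{ij}$ in the multilinear polynomial $N^2\Phi_N$. Explicitly,
\begin{equation}\label{eq:field}
\delta_{ij}=\frac N{N-1}\sum_Fh_{F,N}\sum_{(a,a')}t_{ij}(F-aa').
\end{equation}
Here $(a,a')$ runs over the oriented edges of $F$, and $t_{ij}(F-aa')$ is the average of the product over the remaining edges, taken over injections with $a\mapsto i$ and $a'\mapsto j$. We call $a,a'$ the roots and the other vertices \emph{free}. Every remaining edge has a free end, and every free vertex lies on such an edge. The graph $F=K_2$ contributes a constant of order $1/N$. Up to $O(1/N)$ changes in the coefficients, the terms with exactly one free vertex are $b(d_i+d_j)+\tau c_{ij}$, where $d_i$ and $c_{ij}$ are the averages of $\chi_{ik}$ and $\chi_{ik}\chi_{jk}$ over $k\ne i,j$. The only other term consisting of a single edge is $4h_{2K_2}$ times the average of $\chi$ over the dyads disjoint from $ij$. Always $|\delta_e|\le C$, and
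\[
\E[\chi_e\mid\text{all other dyads}]=\psi(\delta_e),
\]
where $\psi$ is a smooth function depending only on $p$, with $\psi(0)=0$ and $\psi'(0)=1$.

\begin{lemma}\label{lem:field}
$\PP_N(|\delta_{12}|>CN^{-1/20})\le e^{-\sqrt N}$.
\end{lemma}

\begin{proof}
Identify symmetric matrices having zero diagonal with step kernels, and let $\|\cdot\|$ be the matrix operator norm divided by $N$. Replacing one edge at a time shows that $|\Phi(u)-\Phi(u')|\le C\|u-u'\|$. Also $\Phi_N=\Phi(\chi)+O(1/N)$.

We first bound $\|\chi\|$. The normalized singular values of $\chi$ are square-summable, uniformly in $N$, so $\chi$ is within $CN^{-1/3}$ of a matrix of rank at most $N^{2/3}$ and bounded norm. Discretizing eigenvalues and eigenvectors, we can cover all possible $\chi$ by $\exp(CN^{5/3}\log N)$ closed balls of radius $CN^{-1/3}$. Let $B$ be one of the balls, and let $\bar u$ be the mean of $\chi$ under $\BB_N(\cdot\mid B)$. By convexity $\bar u\in B$. Since the divergence from a product measure is at least the sum of the marginal divergences,
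\[
-\log\BB_N(B)=\KL{\BB_N(\cdot\mid B)}{\BB_N}\ge\frac{N^2}2\int I(\bar u).
\]
Jensen's inequality gives $Z_N\ge1$. Using \eqref{eq:gap} and $\|\bar u\|^2\le\int\bar u^2$,
\[
\PP_N(B)\le\exp\{CN^{5/3}-c_0N^2\|\bar u\|^2\}.
\]
Summing over balls, and noting that $12/7>5/3$, we get $\PP_N(\|\chi\|>N^{-1/7})\le e^{-N}$.

Now condition on the sub-graph induced on $\{3,\dots,N\}$, and assume that its matrix has operator norm at most $N^{6/7}$. By the above, this fails with probability at most $e^{-N}$. Consider an average, over placements of some vertices, of a product along the edges of a simple graph. If some edge has both ends ranging over $\{3,\dots,N\}$, then fixing all the other vertices leaves a bilinear form in bounded vectors, and the average is $O(N^{-1/7})$.

The terms of $N^2\Phi_N$ which involve both of the nodes $1$ and $2$ total $O(1)$. Those which involve just one of them total $O(N^{6/7})$, except when $F$ is a star centered at that node. So the conditional law of the dyads at nodes $1$ and $2$ has density proportional to
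\[
\exp\{(N-2)(g(d_1)+g(d_2))+O(N^{6/7})\}
\]
with respect to $\BB_N$. Let $A$ be the event that $\max(|d_1|,|d_2|,|c_{12}|)>N^{-1/20}$. By Hoeffding's inequality, $\BB_N(A)\le6\exp(-c_0N^{9/10})$. Each of the $N-1$ values $d$ of $d_1$ has $\BB_N$-probability at most $e^{-(N-2)I(d)}$, so $\E_{\BB}\,e^{(N-2)I(d_1)}\le N$. By \eqref{eq:row} and H\"older's inequality,
\[
\E_{\BB}\bigl[e^{(N-2)(g(d_1)+g(d_2))}\mathbf 1_A\bigr]\le N^2\,\BB_N(A)^\eta .
\]
Without the indicator, this expectation is at least $e^{-C}$, by Jensen's inequality and $|g(d)|\le Cd^2$. So the conditional probability of $A$ is at most $\exp(CN^{6/7}-c_0N^{9/10})$.

Finally, each nonconstant term of $\delta_{12}$ either has an edge with two free ends, and is $O(N^{-1/7})$, or equals a nonempty product of factors $d_1,d_2,c_{12}$ up to $O(1/N)$. Off $A$, all these terms are $O(N^{-1/20})$.
\end{proof}

\begin{lemma}\label{lem:large}
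If $F$ has at least $43$ dyads, then $m(F)=O(N^{-2})$.
\end{lemma}

\begin{proof}
Choose $M\subseteq F$ with $43$ dyads, and condition on all dyads outside $M$. Up to a constant, $N^2\Phi_N$ becomes
\[
\sum_{e\in M}\delta^0_e\chi_e+\sum_{B\subseteq M,\,|B|\ge2}J_B\chi_B,\qquad\delta^0_e=\delta_e+O(1/N),\quad J_B=O(N^{2-v(B)}).
\]
Expand the exponential of the second sum. Up to $O(N^{-2})$, only the constant term and the linear terms with $v(B)=3$ remain, and these have $|B|\le3$. Under the product measure with fields $\delta^0_e$, the expectations of $\chi_M$ and of such $\chi_M\chi_B$ each contain at least $40$ factors $\psi(\delta_e^0)$. So the conditional mean of $\chi_M$ is $O(N^{-2}+\max_e|\delta_e^0|^{40})$, and Lemma~\ref{lem:field} finishes the proof.
\end{proof}

We now prove \eqref{eq:moments}. Fix a nonempty $F$ and a dyad $e=ij\in F$. By Lemma~\ref{lem:field} and Taylor's theorem, with $\psi_k$ the Taylor coefficients of $\psi$,
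\[
m(F)=\E[\psi(\delta_e)\chi_{F-e}]=\sum_{k=1}^{39}\psi_k\,\E[\delta_e^k\chi_{F-e}]+O(N^{-2}).
\]
Insert \eqref{eq:field} and multiply out, obtaining averages over placements of the free vertices. Say that a \emph{coincidence} occurs when a free vertex lands on a node of $F$ or on another free vertex. Each coincidence, and each use of the constant term of $\delta_e$, costs a factor $O(1/N)$. Up to $O(N^{-2})$, there remain the \emph{main terms}, which have neither, and the \emph{corrections}, which have exactly one of the two.

A main term is a bounded multiple of $m(F')$, where $F'$ is $F-e$ with new edges attached. Counting nodes shows that $v(F')>v(F)$, with two exceptions, in which $F'$ is a copy of $F$. If $j$ is a leaf of $F$ and $i$ is not, the exception is the term $bd_i$ with $k=1$. If both are leaves, the exceptions are the three single-edge terms with $k=1$, whose coefficients sum to $\lambda_0$. Hence, for some $\lambda\in\{0,b,\lambda_0\}$,
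\begin{equation}\label{eq:rec}
\{1-\lambda+O(1/N)\}\,m(F)=\sum_{F':\,v(F')>v(F)}O(1)\,m(F')+\text{corrections}+O(N^{-2}).
\end{equation}
The sum is finite and $1-\lambda\ge\eta$. Lemma~\ref{lem:large} covers every $F$ with $v(F)\ge86$, and the corrections are $O(1/N)$. Downward induction on $v(F)$ therefore gives $m(F)=O(1/N)$ for every nonempty $F$.

By this bound, a correction whose product contains a simple dyad is $O(N^{-2})$. If the constant term was used, or two free vertices coincide, every dyad of $F-e$ is simple. If a free vertex lands on a node $l$ of $F$ and there is a second free vertex, the edges at the second one are simple. If the only free vertex lands on $l$, the new edges are among $il$ and $jl$, and every other dyad of $F-e$ is simple. When $v(F)\ge4$ there is thus always a simple dyad, and a second downward induction in \eqref{eq:rec} gives $m(F)=O(N^{-2})$.

For $F=\{12,13\}$ and $e=12$, the only correction without a simple dyad comes from $bd_1$, with the free vertex at $3$. It equals $b\,\E\chi_{13}^2/N+O(N^{-2})$, so $(1-b)m(S_2)=b/N+O(N^{-2})$. For the triangle on $\{1,2,3\}$ and $e=12$, it comes from $\tau c_{12}$, with the free vertex at $3$, and gives $m(K_3)=\tau/N+O(N^{-2})$. This proves \eqref{eq:moments}.

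For \eqref{eq:Z}, note that $s\Phi$ satisfies \eqref{eq:gap}, with the same $\eta$, for every $s\in[0,1]$. Let $\E_s$ refer to the model with exponent $sN^2\Phi_N$. Using \eqref{eq:moments}, $h_{K_2,N}=O(1/N)$ and $m(K_2)=O(1/N)$,
\[
\log Z_N=\int_0^1\E_s[N^2\Phi_N]\,ds=N\int_0^1\Bigl\{\frac b2\,\frac{sb}{1-sb}+\frac{s\tau^2}6\Bigr\}ds+O(1)=Nf(b,\tau)+O(1).\qquad\square
\]

\subsection{Proof of Proposition~\ref{prop:focus}}

Let the foci arrive at the points of a Poisson process of rate $q^{-2}$ on $[0,1]$, and let $Q_t$ be the law of the graph on $[n]$ built from the foci up to time $t$. Then $Q_0=\BB_n$ and $Q_1=\QQ_n$. These are the marginals of a Markov chain in which, for each set $S$ of $r\ge2$ nodes, the dyads inside $S$ are redrawn at rate
\[
\nu_S=q^{r-2}(1-q)^{n-r}
\]
from a fixed law $\pi_S$, the law of the ties within one focus. Note that
\begin{equation}\label{eq:rates}
\sum_{|S|=r}\nu_S\le n^2c^{r-2}/r! .
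\end{equation}
Under $\pi_S$ we have $\E\chi_e=0$, while a two-star has $\E\chi_F=\gamma^2$ and a triangle has $\E\chi_F=\alpha^3$. There is a constant $L\ge2$ such that every marginal of $\pi_S$ has density at most $L^{r^2}$ with respect to the Bernoulli$(p)$ law. Put
\[
\kappa_t=nq\gamma^2\frac{1-e^{-2t}}2,\qquad\tau_t=nq\alpha^3\frac{1-e^{-3t}}3,\qquad b_t=\frac{\kappa_t}{1+\kappa_t}.
\]
These functions and their derivatives are bounded. Let $R$ be the largest integer with $L^{2R+9}\le\sqrt n$, so that $R$ is of order $\log n$. For a graph $x$, let $V(x)$ and $T(x)$ be the sums of $\chi_F$ over all two-stars and all triangles $F$ on its node set.

\begin{lemma}\label{lem:local}
For $2\le r\le R+4$, the density with respect to $\BB_r$ of the sub-graph induced on $r$ nodes under $Q_t$ is
\[
1+\frac{\kappa_tV(x)+\tau_tT(x)}n+O(r^6/n^2),
\]
uniformly in $x$, $r$, $t$ and $q$.
\end{lemma}

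\begin{proof}
Call a focus \emph{large} if it contains at least three of the $r$ nodes. The number of foci containing exactly $k$ of them is Poisson, with mean $\lambda_k\le r^kq^{k-2}$. Given the arrival times and the memberships, but not the signs, the density is a product over foci. The factor for a focus is the marginal density of $\pi$ on those dyads for which it is the last. It equals $1$ unless the focus is large, and is at most $L^{k^2}$.

By the choice of $R$, the numbers $r^kq^{k-2}L^{k^2}$ decrease geometrically in $k\le r$. So $\Lambda=\sum_{k\ge3}\lambda_kL^{k^2}$ is $O(r^3/n)$, and the part of this sum with $k\ge4$ is $O(r^4/n^2)$. The configurations with two or more large foci, or with one containing at least four of the nodes, therefore contribute at most
\[
e^\Lambda-1-\Lambda+O(r^4/n^2)=O(r^6/n^2)
\]
to the density. Their probability obeys the same bound.

In the remaining configurations with a large focus, there is just one, and it covers a triple. It multiplies the density by $1+\gamma^2\sum\chi_F+\alpha^3\chi_{F'}$, where $F$ runs over the two-stars and $F'$ is the triangle on that triple, and where a term is omitted if any of its dyads is redrawn later. Each triple is covered at rate $q(1+O(r/n))$, and the foci which are not large redraw each dyad independently at rate $1+O(r/n)$. Integrating over the arrival time gives the coefficients $q\gamma^2\int_0^te^{-2s}ds=\kappa_t/n$ and $q\alpha^3\int_0^te^{-3s}ds=\tau_t/n$, with relative error $O(r^3/n)$. There are $O(r^3)$ such terms.
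\end{proof}

The lemma gives the moment statements of the proposition, and their analogues at each time $t$. To bound the entropy, compare $Q_t$ with the unnormalized measure
\[
\mu_t=\BB_ne^{\mathcal H_t},\qquad\mathcal H_t=(b_tV+\tau_tT)/n .
\]
Let $g_t=\log(Q_t/\mu_t)$ and $D_t=\E_{Q_t}g_t=\KL{Q_t}{\BB_n}-\E_{Q_t}\mathcal H_t$. Then $D_0=0$, and the forward equation gives
\begin{equation}\label{eq:deriv}
\frac{dD_t}{dt}=\sum_S\nu_S\Gamma_S-\E_{Q_t}\partial_t\mathcal H_t,\qquad\Gamma_S=\E[g_t(X^S)-g_t(X)],
\end{equation}
where $X\sim Q_t$ and $X^S$ is $X$ with the dyads inside $S$ redrawn from $\pi_S$.

\begin{lemma}\label{lem:production}
Let $r=|S|$. Then $\Gamma_S\le Cr^2$, and if $r\le R$, then $\Gamma_S\le Cr^C/n^2$.
\end{lemma}

\begin{proof}
We drop the subscript $t$. Write a graph as $(x,y)$, where $x$ lists the dyads inside $S$ and $y$ lists the rest. Let $Q_y$ and $\mu_y$ be the normalized conditional laws of $x$. Then $\Gamma_S=\E_Q\Gamma(y)$, where
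\[
\Gamma(y)=\sum_x\{\pi_S(x)-Q_y(x)\}\log\frac{Q_y(x)}{\mu_y(x)} .
\]
Both conditional laws give each $x$ probability at least $e^{-Cr^2}$. For $Q_y$ this is because the tie probabilities given the latent variables are bounded away from $0$ and $1$. For $\mu_y$ it is because changing one dyad changes $\mathcal H$ by $O(1)$. So $\Gamma(y)\le Cr^2$, which is the first claim.

Now let $r\le R$, and write $\widetilde O(\cdot)$ for a bound which holds up to a factor $Cr^C$. From $\log w\le w-1$ and $\KL{Q_y}{\mu_y}\ge0$,
\begin{equation}\label{eq:gamma}
\Gamma(y)\le\sum_x\pi_S(x)\frac{Q_y(x)}{\mu_y(x)}-1=\sum_x\pi_S(x)\frac{Q_y(x)}{\BB_r(x)}\,\E'e^{\Delta}-1 .
\end{equation}
Here $\E'$ averages over $x'\sim\BB_r$, and $\Delta=\mathcal H(x',y)-\mathcal H(x,y)$. With $u_e=\chi'_e-\chi_e$ for the dyads $e$ inside $S$,
\[
\Delta=\sum_e\delta_eu_e+\frac Jn,\qquad J=b\{V(x')-V(x)\}+\tau\{T(x')-T(x)\},
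\]
where now
\[
\delta_{ij}=b(d_i+d_j)+\tau c_{ij},\qquad d_i=\frac1n\sum_{k\notin S}\chi_{ik},\qquad c_{ij}=\frac1n\sum_{k\notin S}\chi_{ik}\chi_{jk}.
\]

\emph{Reduction to a polynomial.} Let $\Theta=\sum_e\delta_e^4$, a function of $y$, and let $P(\Delta)=1+\Delta+\Delta^2/2+\Delta^3/6$. If $\Theta\le r^{-8}$, then $|\Delta|\le C$, and so $e^\Delta\le P(\Delta)+\widetilde O(\Theta+n^{-2})$. If $\Theta>r^{-8}$, we use $\Gamma(y)\le Cr^2$ in place of \eqref{eq:gamma}. In that case $1+Cr^2$ and $|P(\Delta)|$ are both $\widetilde O(\Theta)$. So for every $y$, with $C$ large enough,
\[
\Gamma(y)\le\sum_x\pi_S(x)\frac{Q_y(x)}{\BB_r(x)}\,\E'\bigl[P(\Delta)+Cr^C(\Theta+n^{-2})\bigr]-1+Cr^C\Theta .
\]
For a function $\phi$ of $y$, put $\langle\phi\rangle_x=\E_Q[\phi\,\mathbf 1\{X\text{ agrees with }x\text{ on }S\}]/\BB_r(x)$. Averaging over $y$,
\begin{equation}\label{eq:poly}
\Gamma_S\le\sum_x\pi_S(x)\,\E'\langle P(\Delta)\rangle_x-1+\widetilde O\Bigl(\max_x\langle\Theta\rangle_x+n^{-2}\Bigr).
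\end{equation}

\emph{Moments of the fields.} Apply Lemma~\ref{lem:local} to $S$ together with up to four other nodes. For a nonempty set $F$ of dyads on these nodes, none inside $S$, it shows that $\langle\chi_F\rangle_x=\widetilde O(1/n)$, and that $\langle\chi_F\rangle_x=\widetilde O(n^{-2})$ if $v(F)\ge4$. Put $G_i=\sum_{j\in S\setminus\{i\}}\chi_{ij}$. Uniformly in $x$, and up to errors $\widetilde O(n^{-2})$,
\begin{gather*}
\langle1\rangle_x=1+\frac{\kappa V(x)+\tau T(x)}n,\qquad\langle d_i\rangle_x=\frac{\kappa G_i}n,\qquad\langle c_e\rangle_x=\frac{\kappa+\tau\chi_e}n,\\
\langle d_id_j\rangle_x=\frac{1+\kappa}n\,\mathbf 1\{i=j\},\qquad\langle c_ec_{e'}\rangle_x=\frac1n\,\mathbf 1\{e=e'\},\qquad\langle d_ic_e\rangle_x=0 .
\end{gather*}
The first line is read off from the lemma. In the second line there are two outside nodes $k,l$. If $k\ne l$, the product spans at least four nodes, except in $d_i^2$, where it is a two-star and contributes $\kappa/n$. The terms with $k=l$ have total weight $1/n+\widetilde O(n^{-2})$, and contain a simple dyad except in $d_i^2$ and $c_e^2$, where they contribute $1/n$.

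Any product of three or four factors $d_i$ or $c_e$ has $\langle\cdot\rangle_x=\widetilde O(n^{-2})$. Indeed, if its outside nodes are distinct, it spans at least four nodes. With one coincidence, it has weight $O(1/n)$ and a simple dyad. With more, it has weight $O(n^{-2})$. In particular $\langle\Theta\rangle_x=\widetilde O(n^{-2})$.

\emph{Cancellation.} Let $U_i=G'_i-G_i$, where $G'_i$ is computed from $x'$. Since $J=O(r^3)$, the above gives $\langle P(\Delta)\rangle_x=1+K/n+\widetilde O(n^{-2})$, where
\begin{align*}
K={}&\kappa V(x)+\tau T(x)+J+b\kappa\sum_iU_iG_i+\sum_eu_e(\tau\kappa+\tau^2\chi_e)\\
&+\frac{b^2(1+\kappa)}2\sum_iU_i^2+\frac{\tau^2}2\sum_eu_e^2 .
\end{align*}
Because $b(1+\kappa)=\kappa$, the two sums over $i$ combine to
\[
\frac{b\kappa}2\sum_i(G_i'^2-G_i^2)=b\kappa\{V(x')-V(x)\}+b\kappa\sum_e(\chi_e'^2-\chi_e^2).
\]
The terms in $\tau^2$ combine to $\frac{\tau^2}2\sum_e(\chi_e'^2-\chi_e^2)$. Now $\chi_e'^2-\chi_e^2=\vartheta u_e$ and $b+b\kappa=\kappa$, so $V(x)$ and $T(x)$ cancel. For a constant $a$, we are left with
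\[
K=\kappa V(x')+\tau T(x')+a\sum_e(\chi'_e-\chi_e).
\]
Under $x'\sim\BB_r$, each of $V(x')$, $T(x')$ and $\chi'_e$ has mean zero, and so does $\chi_e$ under $x\sim\pi_S$. So $K$ contributes nothing to \eqref{eq:poly}, and $\Gamma_S=\widetilde O(n^{-2})$ from above.
\end{proof}

By Lemma~\ref{lem:production} and \eqref{eq:rates},
\[
\sum_S\nu_S\Gamma_S\le C\sum_{r\le R}\frac{c^{r-2}r^C}{r!}+Cn^2\sum_{r>R}\frac{c^{r-2}r^2}{r!}\le C,
\]
because $R!$ grows faster than any power of $n$. By Lemma~\ref{lem:local}, $\E_{Q_t}V=n^2\kappa_t/2+O(n)$ and $\E_{Q_t}T=n^2\tau_t/6+O(n)$. Integrating \eqref{eq:deriv}, and then integrating by parts,
\begin{align*}
\KL{Q_1}{\BB_n}&\le n\Bigl\{\frac{b_1\kappa_1}2+\frac{\tau_1^2}6\Bigr\}-n\int_0^1\Bigl\{\frac{\dot b_t\kappa_t}2+\frac{\dot\tau_t\tau_t}6\Bigr\}dt+O(1)\\
&=\frac n2\int_0^1\frac{\kappa_t\,\dot\kappa_t}{1+\kappa_t}\,dt+\frac{n\tau_1^2}{12}+O(1).
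\end{align*}
Since $(\kappa_1,\tau_1)=(\kappa_*,\tau_*)$, this is \eqref{eq:entropy}. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of part (a)]
Since $b\ge0$, we have $\kappa\ge0$. Let
\[
q=\frac cN,\qquad\gamma=\Bigl\{\frac{2\kappa}{c(1-e^{-2})}\Bigr\}^{1/2},\qquad\alpha=\Bigl\{\frac{3\tau}{c(1-e^{-3})}\Bigr\}^{1/3},
\]
with the constant $c$ so large that $\alpha$ and $\gamma$ are admissible. Let $\QQ=\QQ^{(N)}$ be this focus model. On $N$ nodes it has $(\kappa_*,\tau_*)=(\kappa,\tau)$, so Proposition~\ref{prop:focus} gives $\E_{\QQ}[N^2\Phi_N]=N(b\kappa/2+\tau^2/6)+O(1)$. By \eqref{eq:centered}, \eqref{eq:Z} and \eqref{eq:entropy},
\begin{align*}
\KL{\QQ_N}{\PP_N}&=\KL{\QQ_N}{\BB_N}-\E_{\QQ}[N^2\Phi_N]+\log Z_N\\
&\le\frac N2\bigl\{\kappa-b\kappa-b-\log(1+\kappa)-\log(1-b)\bigr\}+N\tau^2\Bigl\{\frac1{12}-\frac16+\frac1{12}\Bigr\}+O(1).
\end{align*}
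Both expressions in braces vanish, because $(1+\kappa)(1-b)=1$. Divergence does not increase under marginalization, which gives the claim for $n<N$.
\end{proof}

For part (b), and for Theorem~\ref{thm:sub}, we need a variance bound.

\begin{lemma}\label{lem:var}
Let $F$ be $S_2$ or $K_3$, and let $U$ be the average of $\chi_{F'}$ over a family of copies $F'$ of $F$ in $[n]$, where $n\le N$. Suppose that the fraction of pairs of copies sharing exactly $j$ nodes is $O(n^{-j})$. Under a regular ERGM, $\Var U=O(n^{-3})$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:ergm}, the product of two copies has mean $O(N^{-2})$ if they share at most one node. If they share two nodes, it has a simple dyad and mean $O(1/N)$. Writing $2F$ for two disjoint copies,
\begin{equation}\label{eq:var}
\Var U=m(2F)-m(F)^2+O(n^{-3}).
\end{equation}
Taking $n=N$ and $U=t_F(\chi)$, it suffices to show that $\Var t_F(\chi)=O(N^{-3})$.

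Since $|t(F,u)|\le C\int u^2$, a small change in $h_F$ preserves \eqref{eq:gap}, with $\eta/2$ in place of $\eta$. Apply \eqref{eq:Z} with $h_F$ changed by $\pm N^{-1/2}$. The derivative of $f$ with respect to $h_F$ is $\kappa$ or $\tau$, which is $Nm(F)+O(1/N)$. Hence
\[
\log\E\exp\bigl\{\pm N^{3/2}(t_F(\chi)-m(F))\bigr\}=O(1),
\]
and the variance bound follows.
\end{proof}

\begin{proof}[Proof of part (b)]
Take disjoint sets $S,S'\subseteq[n]$, each of size $k=\lfloor n/2\rfloor$. For $j\in S'$, let $\xi_j=(\chi_{ij})_{i\in S}$. Let $U_1$ and $U_2$ be the averages of $\langle\xi_j,\xi_l\rangle/k$ and of its square, over distinct $j,l\in S'$. Put $\omega=n^{3/2}/N$, so that $\omega\to\infty$. Recalling that $\kappa<0$, define
\[
A_N=\{U_1\le\kappa/(2N),\ U_2\le\omega/k\}.
\]

Under the ERGM, $U_1$ is an average over two-stars, and Lemma~\ref{lem:var} gives $NU_1=\kappa+O_P(1/\omega)$. Also $\E U_2\le C/k+|m(C_4)|\le C/k$, where $C_4$ is the four-cycle. So $\PP_{N|n}(A_N)\to1$.

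Now let $\QQ\in\mathcal P$, and extend it to an infinite exchangeable graph. The vectors $\xi_j$, $j\notin S$, form an infinite exchangeable sequence, so by de Finetti's theorem they are conditionally IID. Condition on their common law. Let $\mu$ be its mean and $M$ its matrix of second moments, and put $a=|\mu|^2/k$ and $\theta=\|M\|_{\mathrm F}/k$, with the Frobenius norm. Then $\E U_1=a\ge0$ and $\E U_2=\theta^2$. Hoeffding's variance formula for $U$-statistics, with $\mu^{\top}M\mu/k^2\le\theta a$, gives
\[
\Var U_1\le C\Bigl(\frac{\theta a}k+\frac{\theta^2}{k^2}\Bigr),\qquad\Var U_2\le\frac{C\theta^2}k,
\]
the second because the kernel of $U_2$ is bounded and nonnegative. If $\theta^2>2\omega/k$, Chebyshev's inequality bounds the probability of $U_2\le\omega/k$ by $C/(k\theta^2)\le C/\omega$. Otherwise, it bounds the probability of $U_1\le\kappa/(2N)$ by
\[
C\,\frac{\theta a/k+\theta^2/k^2}{(a+|\kappa|/(2N))^2}\le C\Bigl(\frac{\theta N}k+\frac{\theta^2N^2}{k^2}\Bigr)\le\frac C{\sqrt\omega}.
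\]
The constants do not depend on $\QQ$, so $\sup_{\QQ}\QQ_n(A_N)\le C/\sqrt\omega$.
\end{proof}

\subsection{Other proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
For (a) and (b), let $\QQ=\QQ^{(N)}$ be the focus model constructed above. On $n$ nodes it has $(\kappa_*,\tau_*)=(n/N)(\kappa,\tau)$.

(a) Equation \eqref{eq:flow} says that $\kappa'=\rho\kappa$ and $\tau'=\rho\tau$. On $N'$ nodes, $(\kappa_*,\tau_*)=(\kappa',\tau')+O(1/N)$. Errors of this size alter the calculation in the proof of Theorem~\ref{thm:main}(a) by $O(1)$, so $\KL{\QQ_{N'}}{\PP'_{N'}}$ is bounded. Thus $\QQ_n$ has bounded divergence from both $\PP_{N|n}$ and $\PP'_{N'|n}$, and \eqref{eq:kl} applies.

(b) By \eqref{eq:entropy}, $\KL{\QQ_n}{\BB_n}\le C(1+n^3/N^2)$, which is bounded. So is $\KL{\QQ_n}{\PP_{N|n}}$, and \eqref{eq:kl} applies again.

(c) Compute all averages on the sub-network. By Proposition~\ref{prop:ergm} and Lemma~\ref{lem:var},
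\[
Nt_{S_2}(\chi)=\kappa+O_P(N/n^{3/2}),\qquad Nt_{K_3}(\chi)=\tau+O_P(N/n^{3/2}).
\]
Let $\bar\chi=t_{K_2}(\chi)$. Proposition~\ref{prop:ergm} gives $\E\bar\chi^2=O(n^{-2})$. So $\hat\chi$ equals $\chi-\bar\chi$ times a scalar which is $1+O_P(1/n)$. Finally,
\[
t_{S_2}(\chi-\bar\chi)=t_{S_2}(\chi)-\bar\chi^2,\qquad t_{K_3}(\chi-\bar\chi)=t_{K_3}(\chi)-3\bar\chi\,t_{S_2}(\chi)+2\bar\chi^3,
\]
so estimating $p$ adds errors of smaller order.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
(i) As in \cite{CD}, H\"older's inequality gives $t(H_i,W)\le\int W^{e_i}$. Hence $\mathcal F(W)\le\int\ell(W)$, where $\ell(w)$ is the value of $\mathcal F$ at the constant $w$. The maximum of $\ell$ is attained in $(0,1)$. If it is attained at a single point $p$, and $\ell''(p)<0$, then $\ell(w)\le\ell(p)-\eta_0(w-p)^2$ for some $\eta_0>0$, and the model is regular.

The maximum value is a convex function of $\beta_1$, and each maximizer is a subgradient. So the maximizer is unique except for countably many $\beta_1$. The function $\ell''$ does not depend on $\beta_1$, and is rational and not identically zero. It therefore has finitely many zeros, and each is a critical point of $\ell$ for just one $\beta_1$.

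(ii) Choose $\beta_1$ so that $h_{K_2}=0$. Every other $F$ has at least two edges, so $|t(F,u)|\le C\int u^2$ by the Cauchy--Schwarz inequality. Thus $|\Phi(u)|\le C\sum_{i\ge2}|\beta_i|\int I(u)$, and \eqref{eq:gap} holds when these parameters are small.
\end{proof}

\end{document}
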